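\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Endomorphisms and the Affine Line]{Recovering a Variety from its Endomorphisms:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aone}{{\mathbb A}^{1}}
\newcommand{\Pone}{{\mathbb P}^{1}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\simto}{\xrightarrow{\sim}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
By a theorem of Andrist and Kraft, an affine variety containing an affine line can be recovered from its semigroup of endomorphisms, up to an automorphism of the base field. We give a short proof which is the same in all characteristics and does not use the purity of the branch locus.
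\end{abstract}

\maketitle

\subsection*{Introduction}
The points of a variety $X$ are visible in the abstract semigroup $\End(X)$, since they correspond to the constant maps. One would like to know when the geometry of $X$ is visible there as well.

In complex analysis this was studied by \name{Hinkkanen} \cite{Hin92} for $\CC$, by \name{Eremenko} \cite{Ere93} for Riemann surfaces carrying non-constant bounded holomorphic functions, and by \name{Buzzard-Merenkov} \cite{BM03} for $\CC^{n}$. In 2011, \name{Andrist} \cite{And11} treated Stein manifolds with a properly embedded complex line, using the line to turn functions into endomorphisms. On the algebraic side, the automorphisms of the semigroup $\End({\mathbb A}^{n})$ were described by \name{Berzins} \cite{Ber05}. In 2013, \name{Andrist-Kraft} \cite{AK14} proved the general result stated as Theorem~\ref{thm1} below. Theirs is the only earlier proof of it known to us.

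The difficulty lies in recognizing the image $Z$ of the line. This is a variety with a field structure for which every polynomial in one variable is a morphism, but its dimension is not known in advance. In \cite{AK14} a power map $Z\to Z$ is factored through an auxiliary normal variety in order to remove its inseparable part. The multiplications are lifted to that variety, the separable part is shown to ramify in exactly one point, and the \name{Zariski-Nagata} purity theorem gives $\dim Z=1$. Then $Z$ is identified with the help of the classification of affine curves with infinitely many automorphisms.

We look instead at the set of solutions of $x^{n}=y^{n}$ in $Z\times Z$. It is a union of $n$ copies of $Z$ which meet in one point, and near this point it is defined by $\dim Z$ equations. A few lines of algebra show that this forces $\dim Z=1$. Only the zero set of the equations matters, so we need neither the separability nor the finiteness of the power map, and the auxiliary variety and the purity theorem both drop out. The classification of curves is replaced by one application of the \name{Hurwitz} formula.

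\begin{rem}
The few lines of algebra (Lemma~\ref{conn.lem}) prove a special case of \name{Hartshorne}'s connectedness theorem \cite[Proposition~2.1]{Har62}. The idea of studying a map $f$ through the connectedness of $\{f(x)=f(y)\}$ is familiar from the work of \name{Fulton-Hansen} and \name{Gaffney-Lazarsfeld} on maps to projective space, see \cite[\S\S5--6]{FL81}. Our contribution consists of steps (b) and (c) in the proof of Proposition~\ref{line.prop}. The remaining steps follow \cite{AK14}, with some shortcuts, and are proved here in full.
\end{rem}

\subsection*{The main results}
Let $k$ be an algebraically closed field of any characteristic, and identify $\Aone$ with $k$. A variety is a reduced separated $k$-scheme of finite type, possibly reducible, and its points are its $k$-points. For an automorphism $\sigma$ of $k$, the twist $Y_{\sigma}$ of a variety $Y$ is obtained by applying $\sigma^{-1}$ to the coordinates in all affine charts. We identify the points of $Y_{\sigma}$ with those of $Y$ in this way, so that
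$$
\OOO(Y_{\sigma})=\{\sigma^{-1}\circ h\mid h\in\OOO(Y)\}.
$$

\begin{thm}[\name{Andrist-Kraft}]\label{thm1}
Let $X$ be an affine variety which admits a closed embedding $\Aone\hookrightarrow X$, and let $Y$ be any variety. If the semigroups $\End(X)$ and $\End(Y)$ are isomorphic, then $X\simeq Y_{\sigma}$ for some automorphism $\sigma$ of $k$.
\end{thm}

Write $\gamma_{x}$ for the constant map with value $x$. Since $f\circ\gamma_{x}=\gamma_{f(x)}$, the constant maps of a non-empty variety are exactly those endomorphisms $\gamma$ which satisfy $\gamma\circ f=\gamma$ for every endomorphism $f$. An isomorphism $\Phi\colon\End(X)\simto\End(Y)$ as in the theorem therefore defines a bijection $\phi\colon X\to Y$ by $\Phi(\gamma_{x})=\gamma_{\phi(x)}$. Applying $\Phi$ to $f\circ\gamma_{x}=\gamma_{f(x)}$ we find $\Phi(f)(\phi(x))=\phi(f(x))$, that is, $\Phi(f)=\phi\circ f\circ\phi^{-1}$. We keep the terminology of \cite{AK14} for such maps.

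\begin{defn}
A bijection $\phi\colon X\to Y$ between varieties is {\it conjugating\/} if $\phi\circ\End(X)\circ\phi^{-1}\subseteq\End(Y)$, and {\it iso-conjugating\/} if equality holds.
\end{defn}

Thus it suffices to prove the following more precise form of Theorem~\ref{thm1}.

\begin{thm}[\name{Andrist-Kraft}]\label{thm2}
Let $X$ be an affine variety which admits a closed embedding $\Aone\hookrightarrow X$. For every iso-conjugating map $\phi\colon X\to Y$ there is an automorphism $\sigma$ of $k$ such that $\phi\colon X\to Y_{\sigma}$ is an isomorphism of varieties.
\end{thm}

Beyond the basic theory of varieties and curves we use three textbook results. The last one is needed only because $Y$ is not assumed to be affine.
\begin{itemize}
\item[(R)] Every system of parameters of a regular local ring is a regular sequence \cite[Theorems~17.4 and~17.8]{Mat86}.
\item[(H)] \name{Hurwitz}' formula: for a finite separable morphism $C\to C'$ of degree $\ell$ between smooth irreducible projective curves of genera $g$ and $g'$, with all ramification indices $e_{P}$ invertible in $k$, one has $2g-2=\ell(2g'-2)+\sum_{P\in C}(e_{P}-1)$ \cite[Corollary~IV.2.4]{Har77}.
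\item[(Z)] \name{Zariski}'s Main Theorem: a morphism of varieties with finite fibers is an open immersion followed by a finite morphism \cite[Th\'eor\`eme~8.12.6]{Gro66}.
\end{itemize}

\subsection*{Complete intersections}
The model for the next lemma is the union of two planes in ${\mathbb A}^{4}$ meeting in a point, which cannot be defined by two equations.

\begin{lem}[\name{Hartshorne}]\label{conn.lem}
Let $M$ be a smooth irreducible variety of dimension $c+d$ where $d\geq1$, and let $W_{1},W_{2}\subset M$ be closed subsets of pure dimension $d$ which meet in a single point $o$. If, in a neighborhood of $o$, the union $W_{1}\cup W_{2}$ is the zero set of $c$ regular functions $f_{1},\ldots,f_{c}$, then $d=1$.
\end{lem}

\begin{proof}
The local ring $A:=\OOO_{M,o}/(f_{1},\ldots,f_{c})$ has dimension $d$. Let $I_{j}\subset A$ be the image of the $N$th power of the ideal of $W_{j}$. By the Nullstellensatz, $I_{1}+I_{2}$ is primary to the maximal ideal, and we can choose $N$ so large that $I_{1}I_{2}=0$. Both $I_{j}$ are non-zero, because neither $W_{j}$ contains the other one near $o$.

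Suppose that $d\geq2$, and take a system of parameters $a,b,\ldots$ of $A$ inside $I_{1}+I_{2}$. By (R), applied to $f_{1},\ldots,f_{c}$ followed by lifts of $a,b,\ldots$, the element $a$ is a non-zero-divisor in $A$, and $b$ is a non-zero-divisor in $A/aA$. Write $a=a_{1}+a_{2}$ and $b=b_{1}+b_{2}$ with $a_{j},b_{j}\in I_{j}$. Then
$$
a_{1}b=a_{1}b_{1}=ab_{1},
$$
and so $a_{1}=ea$ and $a_{2}=(1-e)a$ for some $e\in A$. Since $A$ is local, $e$ or $1-e$ is a unit. Hence $a$ lies in one of the ideals $I_{1},I_{2}$ and annihilates the other, a contradiction.
\end{proof}

\subsection*{Recognizing the line}
We now come to the central step, which is Proposition~2 of \cite{AK14}.

\begin{prop}\label{line.prop}
For every conjugating map $\phi\colon\Aone\to Z$ one can find an isomorphism of varieties $u\colon Z\simto\Aone$ for which $\sigma:=u\circ\phi$ is an automorphism of the field $k$.
\end{prop}

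\begin{proof}
Transport the field structure of $k$ to $Z$ by means of $\phi$. By assumption, every polynomial in one variable over the field $Z$ defines a morphism $Z\to Z$.

\smallskip
(a) {\it $Z$ is smooth and irreducible.} The automorphisms $z\mapsto az+b$, $a\neq0$, act doubly transitively. Since some point is smooth, all points are. Since $Z$ is infinite, some two distinct points lie in the same connected component, hence any two do. Thus $Z$ is smooth and irreducible, of dimension $d\geq1$.

\smallskip
(b) {\it $Z$ is a curve.} Choose $n\in\{2,3\}$ different from $\Char k$, and put
$$
W:=\{(x,y)\in Z\times Z\mid x^{n}=y^{n}\}=\bigcup_{\zeta^{n}=1}\{(x,\zeta x)\mid x\in Z\}.
$$
The $n$ graphs on the right are closed and isomorphic to $Z$. One of them is the diagonal $\Delta$, and it meets the union $\Gamma$ of the others exactly in $o:=(0,0)$.

Let $t_{1},\ldots,t_{d}$ be local coordinates of $Z$ at $0$. The $d$ functions $t_{i}(x)-t_{i}(y)$ vanish on $\Delta$ and have independent differentials at $o$, so they define $\Delta$ near $o$. Now $W$ is the preimage of $\Delta$ under the morphism $(x,y)\mapsto(x^{n},y^{n})$, which fixes $o$. Hence, near $o$, the set $W=\Delta\cup\Gamma$ is the zero set of the $d$ functions $t_{i}(x^{n})-t_{i}(y^{n})$. Lemma~\ref{conn.lem}, with $M=Z\times Z$ and $c=d$, gives $d=1$.

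\smallskip
(c) {\it $Z$ is isomorphic to $\Aone$.} Let $C\supseteq Z$ be the smooth projective completion and $g$ its genus. Put $S:=(C\setminus Z)\cup\{0\}$ and $s:=|S|\geq1$, and choose a prime $\ell>2g+s$ different from $\Char k$. The group $G$ of $\ell$th roots of unity of $Z$ acts on $Z$ by multiplication, hence on $C$. The action is free on $C\setminus S=Z\setminus\{0\}$, and it is trivial on $S$ because $\ell$ is a prime larger than $s$. If $g'$ is the genus of $C/G$, then (H) reads $2g-2=\ell(2g'-2)+s(\ell-1)$, that is,
$$
2g-2+s=\ell\,(2g'-2+s).
$$
The left hand side lies strictly between $-\ell$ and $\ell$, so it vanishes. As $s\geq1$, we get $g=0$ and $s=2$. Thus $Z$ is the complement of one point in $\Pone$.

\smallskip
(d) Choose $u\colon Z\simto\Aone$ such that the bijection $\sigma:=u\circ\phi$ fixes $0$ and $1$. Conjugation by $\sigma$ sends automorphisms of $\Aone$ to automorphisms of $\Aone$. So, for $a,b\in k$ with $a\neq0$, there are $a',b'\in k$ such that
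$$
\sigma(az+b)=a'\sigma(z)+b'\quad\text{for all }z\in k.
$$
Setting $z=0$ we find $b'=\sigma(b)$. If $b=0$, then $z=1$ gives $a'=\sigma(a)$, and so $\sigma$ is multiplicative. If $a=1$ and $b\neq0$, then $z\mapsto z+b$ has no fixed point, and neither has its conjugate $z\mapsto a'z+b'$. Hence $a'=1$, and so $\sigma$ is additive.
\end{proof}

\subsection*{Proof of the main result}
It remains to read off the regular functions on $X$ and $Y$ from the endomorphisms with values in a line.

\begin{proof}[Proof of Theorem~\ref{thm2}]
View $\Aone$ as a closed subvariety of $X$. Since $X$ is affine, the coordinate of $\Aone$ extends to a regular function on $X$, that is, to a retraction $r\colon X\to\Aone\subseteq X$. Then $Z:=\phi(\Aone)$ is the fixed point set of the endomorphism $\phi\circ r\circ\phi^{-1}$, and so it is closed in $Y$. Every $p\in\End(\Aone)$ is the restriction of $p\circ r\in\End(X)$, which shows that $\phi|_{\Aone}\colon\Aone\to Z$ is conjugating. Proposition~\ref{line.prop} provides $u\colon Z\simto\Aone$ such that $\sigma:=u\circ\phi|_{\Aone}$ is an automorphism of $k$.

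For an arbitrary map $f\colon X\to k=\Aone\subseteq X$, the conjugate $\phi\circ f\circ\phi^{-1}$ takes its values in $Z$, and $u\circ\phi\circ f\circ\phi^{-1}=\sigma\circ f\circ\phi^{-1}$. Therefore
\begin{align*}
f\in\OOO(X)&\iff f\in\End(X)\iff\phi\circ f\circ\phi^{-1}\in\End(Y)\\
&\iff\sigma\circ f\circ\phi^{-1}\in\OOO(Y)\iff f\circ\phi^{-1}\in\OOO(Y_{\sigma}).
\end{align*}
As $X$ is affine, this says that the bijection $\psi:=\phi^{-1}\colon Y_{\sigma}\to X$ is a morphism and that $\psi^{*}\colon\OOO(X)\to\OOO(Y_{\sigma})$ is bijective. For affine $Y$ we are done.

In general, (Z) allows us to embed $Y_{\sigma}$ as an open subset in some $Y'$ such that $\psi$ extends to a finite morphism $\tau\colon Y'\to X$. Replacing $Y'$ by the reduced closure of $Y_{\sigma}$ we may assume that the restriction $\OOO(Y')\to\OOO(Y_{\sigma})$ is injective. Its composition with $\tau^{*}$ is the bijection $\psi^{*}$, and so $\tau^{*}$ is bijective. Being finite over $X$, the variety $Y'$ is affine, hence $\tau$ is an isomorphism. Thus $\psi$ is an open immersion. It is also surjective, and the theorem follows.
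\end{proof}

\begin{thebibliography}{And11}

\bibitem[And11]{And11}
Rafael~B. Andrist, \emph{Stein spaces characterized by their endomorphisms}, Trans. Amer. Math. Soc. \textbf{363} (2011), no.~5, 2341--2355.

\bibitem[AK14]{AK14}
Rafael~B. Andrist and Hanspeter Kraft, \emph{Varieties characterized by their endomorphisms}, Math. Res. Lett. \textbf{21} (2014), no.~2, 225--233; arXiv:1309.0030.

\bibitem[Ber05]{Ber05}
Aivars Berzins, \emph{The group of automorphisms of semigroup $\End(P[X])$}, preprint (2005), arXiv:math/0502427.

\bibitem[BM03]{BM03}
Gregery~T. Buzzard and Sergei Merenkov, \emph{Maps conjugating holomorphic maps in $\CC^{n}$}, Indiana Univ. Math. J. \textbf{52} (2003), no.~5, 1135--1146.

\bibitem[Ere93]{Ere93}
Alexandre Eremenko, \emph{On the characterization of a Riemann surface by its semigroup of endomorphisms}, Trans. Amer. Math. Soc. \textbf{338} (1993), no.~1, 123--131.

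\bibitem[FL81]{FL81}
William Fulton and Robert Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Algebraic Geometry (Chicago, 1980), Lecture Notes in Mathematics, vol.~862, Springer-Verlag, Berlin, 1981, 26--92.

\bibitem[Gro66]{Gro66}
Alexander Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Troisi\`eme partie}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{28} (1966).

\bibitem[Har62]{Har62}
Robin Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Har77]{Har77}
\bysame, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer-Verlag, New York, 1977.

\bibitem[Hin92]{Hin92}
Aimo Hinkkanen, \emph{Functions conjugating entire functions to entire functions and semigroups of analytic endomorphisms}, Complex Variables Theory Appl. \textbf{18} (1992), 149--154.

\bibitem[Mat86]{Mat86}
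Hideyuki Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, Cambridge, 1986.

\end{thebibliography}

\end{document}
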